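\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\DeclareMathOperator{\tr}{tr}

\title[The $C^{p^\prime}$-regularity conjecture beyond the plane]{The $C^{p^\prime}$-regularity conjecture in space for $p\le 3$\\ and in every dimension for $p\le 17/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove two weighted Hessian inequalities for rank-one perturbations of the Laplacian with measurable coefficients. They imply that solutions of the degenerate $p$-Poisson equation with a bounded source have the optimal regularity $C^{1,\frac{1}{p-1}}$ in $\R^3$ for $2<p\le 3$, and in every dimension for $2<p\le 17/8$. In dimensions three and higher, this was known for general solutions only when $p$ is close to $2$ or large, with unspecified thresholds depending on the dimension.
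\end{abstract}

\maketitle

\section{Introduction} \label{sct intro}

This paper concerns the optimal interior regularity of weak solutions of
\begin{equation}\label{p-poisson}
	-\Delta_p u = f \in L^\infty(B_1), \qquad B_1\subset\R^d, \qquad p>2.
\end{equation}
Their gradients are locally H\"older continuous \cite{DiB, Tol}, with an exponent that the classical proofs leave undetermined. Write $p^\prime=p/(p-1)$. The function $|x|^{p^\prime}$ has constant $p$-Laplacian, so the exponent cannot exceed $1/(p-1)$. It is expected that nothing worse can happen.

\bigskip

\noindent {\bf Conjecture} ($C^{p^\prime}$-regularity conjecture). {\it For all $d\ge2$ and $p>2$, every weak solution of \eqref{p-poisson} belongs to $C^{p^\prime}_{\rm loc}=C^{1,\frac{1}{p-1}}_{\rm loc}$.}

\bigskip

Ara\'ujo, Teixeira and Urbano \cite{ATU1} proved the conjecture for $d=2$. They also showed \cite{ATU1, ATU2} that, in any dimension, it follows from a uniform $C^{1,\alpha}$ estimate for $p$-harmonic functions with $\alpha>1/(p-1)$. In the plane, such an estimate is provided by the work of Baernstein and Kovalev \cite{BK}. Our main result gives two explicit ranges in higher dimensions.

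\begin{theorem}\label{main thm}
Assume that either
\begin{equation}\label{range}
	{\rm (a)}\ \ d=3 \ \text{ and }\ 2<p\le 3, \qquad\text{or}\qquad {\rm (b)}\ \ d\ge 3 \ \text{ and }\ 2<p\le \tfrac{17}{8}.
\end{equation}
If $u \in W^{1,p}(B_1)$ is a weak solution of \eqref{p-poisson}, then $u \in C^{p^\prime}(B_{1/2})$ and
$$
	\|u\|_{C^{p^\prime}(B_{1/2})} \le C_{d,p} \left( \|f\|^{\frac{1}{p-1}}_{L^\infty(B_1)} + \|u\|_{L^p(B_1)} \right).
$$
\end{theorem}

The closest results are recent. Lee and Lee \cite{LL} proved the conjecture for $2<p<2+\varepsilon_d$ by a compactness argument. Oh \cite{Oh1} then found the sharp exponent of $p$-harmonic functions, again in an interval next to $2$ that depends on $d$. Ma, Wang and Zhu proved the conjecture for $p\ge p_0(d)$ in \cite{MWZ1}. In \cite{MWZ2} they showed that it is equivalent to the homogeneous estimate mentioned above, and that it holds for an open set of exponents $p$. Axially symmetric solutions are treated for all $p$ in \cite{Oh2}.

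To our knowledge, no numerical value has been given for $\varepsilon_d$ or $p_0(d)$, so the conjecture had not been established for any specific pair $(d,p)$ with $d\ge3$. Part (a) covers all exponents up to and including the conformal one, $p=d=3$. Part (b) shows that the interval next to $2$ does not shrink as $d\to\infty$.

We do not prove the full conjecture. It remains open for the exponents between the ranges \eqref{range} and $p_0(d)$, apart from the unquantified extension given by \cite{MWZ2}.

Our approach treats the homogeneous equation as a linear one,
\begin{equation}\label{linear}
	\mathscr{L}_K v:=\Delta v+(p-2)\,K(x):D^2v=0, \qquad K\in\mathcal K,
\end{equation}
where $\mathcal K$ is the set of nonnegative symmetric matrices of trace at most one. We estimate $D^2v$ in $L^2$ with a power weight (see Theorem \ref{weighted}). This method goes back to Cordes \cite{Cor} and was developed by Koshelev \cite{Kos}. The work lies in reaching the exponent $1/(p-1)$.

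In $\R^3$ we use the fact that a trace modification of $D^2v$ is never definite. A Schur complement turns this into a quadratic inequality adapted to the radial direction, which plays the part of the planar Jacobian bound of \cite{BK}. In arbitrary dimension we expand in Hermite polynomials and estimate the quadratic mode by $L^1$--$L^\infty$ duality. The role of harmonic quadratics near $p=2$ was identified in \cite{LL}. The idea of measuring the quadratic mode by the gap between its extreme eigenvalues is taken from \cite{Oh1}.

The linear structure \eqref{linear} alone cannot settle the whole conjecture. Consider the function $v=(x_1^2+x_2^2-x_3^2-x_4^2)/|x|$ in $\R^4$ (cf. \cite{HNY}), which is not $C^1$. The eigenvalues of $|x|D^2v$ are $0$, $-3t$, $2-t$ and $-2-t$, where $t=v/|x|\in[-1,1]$. Hence $v$ solves an equation of the form \eqref{linear} whenever $p\ge7$.

Section \ref{sct pre} states the weighted inequality and derives from it the estimate for $p$-harmonic functions. Sections \ref{sct sphere} and \ref{sct gauss} prove the inequality in cases (a) and (b), respectively. Section \ref{sct end} completes the proof of Theorem \ref{main thm}.

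Constants depending only on $d$ and $p$ are called \textit{universal}, and $C$ denotes any of them. Matrices carry the Frobenius norm, and we abbreviate
$$m=p-2, \qquad q=p-1.$$

\section{Regularity for $p$-harmonic functions beyond the plane} \label{sct pre}

The estimate on which everything rests is the following.

\begin{theorem}\label{weighted}
Assume \eqref{range}. There are universal constants $\alpha\in\left(\frac1{p-1},1\right)$ and $C$ such that
\begin{equation}\label{weighted ineq}
	\int_{\R^d}|D^2v|^2\,|x|^{2-d-2\alpha}\,dx\le C\int_{\R^d}|\mathscr{L}_Kv|^2\,|x|^{2-d-2\alpha}\,dx
\end{equation}
for all $v\in C_c^\infty(\R^d)$ and all measurable $K\colon\R^d\to\mathcal K$. In case {\rm (b)} one can take $\alpha=1-\frac78(p-2)$.
\end{theorem}

We postpone the proof and first record the consequence that we need.

\begin{proposition}\label{p-harm}
Assume \eqref{range} and let $\alpha$ be as in Theorem \ref{weighted}. Every bounded $p$-harmonic function $h$ in $B_1$ satisfies
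\begin{equation}\label{hom est}
	[\nabla h]_{C^{0,\alpha}(B_{1/2})}\le C\|h\|_{L^\infty(B_1)}.
\end{equation}
\end{proposition}

\begin{proof}
For $\delta>0$, let $h_\delta$ minimize $\int_{B_{3/4}}(\delta^2+|\nabla w|^2)^{p/2}$ over $w\in h+W^{1,p}_0(B_{3/4})$. It is classical (see \cite{Lew}) that $h_\delta$ is smooth in $B_{3/4}$ and that $h_\delta\to h$ in $W^{1,p}(B_{3/4})$ as $\delta\to0$. The Euler--Lagrange equation reads
$$
	\mathscr{L}_Kh_\delta=0, \qquad K=\frac{\nabla h_\delta\otimes\nabla h_\delta}{\delta^2+|\nabla h_\delta|^2}\in\mathcal K.
$$
Extend $K$ by zero. Fix $x_0\in B_{1/2}$ and a cutoff $\chi\in C_c^\infty(B_{1/5}(x_0))$ equal to one in $B_{1/8}(x_0)$. The function $\mathscr{L}_K(\chi h_\delta)$ vanishes in $B_{1/8}(x_0)$ and is bounded by $C(|h_\delta|+|\nabla h_\delta|)$. Applying \eqref{weighted ineq}, centered at $x_0$, to $\chi h_\delta$ gives
$$
	\int_{B_r(x_0)}|D^2h_\delta|^2\le Cr^{d-2+2\alpha}\|h_\delta\|^2_{W^{1,2}(B_{3/4})}, \qquad 0<r\le\tfrac18.
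$$
We use Poincar\'e's inequality, let $\delta\to0$, and then use Caccioppoli's inequality, to obtain
$$
	\int_{B_r(x_0)}\left|\nabla h-(\nabla h)_{B_r(x_0)}\right|^2\le Cr^{d+2\alpha}\|h\|^2_{L^\infty(B_1)}.
$$
Campanato's characterization of H\"older spaces yields \eqref{hom est}.
\end{proof}

\section{Analysis on spheres} \label{sct sphere}

Here we prove Theorem \ref{weighted} in case (a). Thus $d=3$, $0<m\le1$, and
$$\alpha_0:=\frac1q\in\left[\tfrac12,1\right).$$
Given $\omega\in\Sp$, we split a symmetric matrix $H$ along $\R\omega\oplus\omega^\perp$ as
$$
	H=\begin{pmatrix} a & b^T\\ b & cI+E\end{pmatrix}, \qquad \tr E=0.
$$
Let $\pm\eta$, with $\eta\ge0$, be the eigenvalues of $E$. We put
$$Z=(b,c,E), \qquad |Z|^2=|b|^2+c^2+\eta^2,$$
and introduce the quadratic form
$$
	Q(H)=M\,c\,(qa+2c)-|b|^2-\frac q4\,\eta^2, \qquad M=\frac{q+2}{qm}.
$$
We shall see that $Q$ is nonpositive pointwise on solutions, while its weighted integral is nonnegative on Hessians.

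\begin{lemma}\label{l. pointwise}
There is a universal $C_0$ such that, with $\Gamma(Z)=\left(\frac18|Z|^2-C_0c^2\right)_+$, the following holds. If $H$ is symmetric, $K\in\mathcal K$ and $F=\tr H+mK:H$, then
\begin{equation}\label{pw}
	|H|\le C(|Z|+|F|) \qquad\text{and}\qquad Q(H)+\Gamma(Z)\le C|F|\,(|Z|+|F|).
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $a$ in $F$ is $1+m\,\omega\cdot K\omega\ge1$, which gives the first inequality.

For the second, suppose first that $F=0$, and let $\hat H=H+\frac{\tr H}{m}I$. The matrix $\hat K=K+\frac{1-\tr K}{m+3}I$ is nonnegative and nonzero, and $\hat K:\hat H=F/m=0$. So $\hat H$ is neither positive nor negative definite. Its blocks are $\hat a$, $b$ and $\hat cI+E$, where
$$
	\hat a=\frac{qa+2c}{m}, \qquad \hat c=c+\frac{a+2c}{m}=\frac{\hat a}{q}+\frac{q+2}{q}\,c.
$$
We claim that
$$
	\hat a\hat c-|\hat a|\eta\le|b|^2.
$$
This is trivial if $\hat a=0$. If $\hat a>0$ and the claim failed, the Schur complement $\hat cI+E-bb^T/\hat a$ would be positive definite, and so would $\hat H$. The case $\hat a<0$ follows by changing the sign of $H$. Therefore
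$$
	Mc\,(qa+2c)=\hat a\hat c-\frac{\hat a^2}{q}\le|b|^2+|\hat a|\eta-\frac{\hat a^2}{q}\le|b|^2+\frac q4\,\eta^2,
$$
that is, $Q(H)\le0$. Since $|a|\le C|Z|$, we also have
$$
	Q(H)\le C|c||Z|-|b|^2-\tfrac14\eta^2\le C_0c^2-\tfrac18|Z|^2
$$
for a universal $C_0$. Together, these two bounds say that $Q(H)+\Gamma(Z)\le0$.

In general, we apply this to $H-tI$, where $t=F/(3+m\tr K)$. The function $Q+\Gamma$ is locally Lipschitz and homogeneous of degree two, so $Q(H)+\Gamma(Z)\le C|F|(|H|+|F|)$, and \eqref{pw} follows.
\end{proof}

Now let $\alpha\in[\alpha_0,1)$ and $v\in C^\infty_c(\R^3)$. Write $x=r\omega$, $r=e^s$, and
$$
	v(x)-v(0)-\nabla v(0)\cdot x=r^{1+\alpha}\phi(s,\omega).
$$
As $0<\alpha<1$, the function $\phi$ and its derivatives decay exponentially when $s\to\pm\infty$. Set
$$H=r^{1-\alpha}D^2v, \qquad F=r^{1-\alpha}\mathscr{L}_Kv.$$
In the rest of this section, $\|\cdot\|$ and $\iint$ refer to the measure $ds\,d\omega$ on $\R\times\Sp$. Then \eqref{weighted ineq} reads $\|H\|^2\le C\|F\|^2$. The blocks of $H$ are
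\begin{equation}\label{blocks}
\begin{aligned}
	a&=(\partial_s+\alpha)(\partial_s+\alpha+1)\phi, &\qquad b&=(\partial_s+\alpha)\nabla_\omega\phi,\\
	c&=\left(\partial_s+\alpha+1+\tfrac12\Delta_\omega\right)\phi, & E&=\nabla^2_\omega\phi-\tfrac12(\Delta_\omega\phi)I.
\end{aligned}
\end{equation}

One mode requires separate treatment. For a spherical harmonic $\psi$ of degree two, put
$$
	Z[\psi]=\left(\alpha_0\nabla_\omega\psi,\ (\alpha_0-2)\psi,\ \nabla^2_\omega\psi-\tfrac12(\Delta_\omega\psi)I\right).
$$
Let $\phi_2(s,\cdot)$ be the degree two component of $\phi(s,\cdot)$, and let $Z_0=Z[\phi_2]$.

\begin{lemma}\label{l. symbol}
With a universal constant $C$, independent of $\alpha\in[\alpha_0,1)$,
$$
	\|Z-Z_0\|^2\le C\iint Q(H)+C(\alpha-\alpha_0)\|Z\|^2.
$$
\end{lemma}

\begin{proof}
We take the Fourier transform in $s$, with dual variable $\tau$, and expand in spherical harmonics, with eigenvalues $\Lambda\in\{0,2,6,12,\dots\}$. All three integrals are diagonalized, so it suffices to compare their symbols.

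Let $\zeta=\alpha+i\tau$. By \eqref{blocks}, $a$ and $c$ correspond to the multipliers $\zeta(\zeta+1)$ and $\zeta+1-\Lambda/2$, and the symbol of $|b|^2$ is $\Lambda|\zeta|^2$. The symbol of $\eta^2=\frac12|E|^2$ is $\Lambda(\Lambda-2)/4$, by Bochner's formula
$$
	\int_{\Sp}|\nabla^2_\omega\psi|^2=\int_{\Sp}\left((\Delta_\omega\psi)^2-|\nabla_\omega\psi|^2\right).
$$
Since $\frac12\le\alpha<1$, the symbol of $|Z|^2$ is bounded above and below by absolute multiples of
$$
	W=(1+\Lambda)(1+\Lambda+\tau^2).
$$
The symbol of $|Z-Z_0|^2$ is the same as that of $|Z|^2$ if $\Lambda\ne6$. If $\Lambda=6$, it equals $7\left(\tau^2+(\alpha-\alpha_0)^2\right)$.

Put $\kappa=\alpha+1-\Lambda/2$. We have
$$
	{\rm Re}\left[\zeta(\zeta+1)\left(\bar\zeta+1-\tfrac\Lambda2\right)\right]=\alpha(\alpha+1)\kappa+\left(\alpha+\tfrac\Lambda2\right)\tau^2,
$$
so the symbol of $Q$ is
\begin{align*}
	\sigma_\alpha={}&M\kappa\,\big(q\alpha(\alpha+1)+2\kappa\big)-\alpha^2\Lambda-\frac{q}{16}\Lambda(\Lambda-2)\\
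	&+\left[M(q\alpha+2)+\left(\frac{Mq}{2}-1\right)\Lambda\right]\tau^2.
\end{align*}
Clearly $|\sigma_\alpha-\sigma_{\alpha_0}|\le C(\alpha-\alpha_0)W$. It therefore remains to prove that
\begin{equation}\label{symbol bound}
	\sigma_{\alpha_0}\ge W/C \quad\text{if } \Lambda\neq6, \qquad\qquad \sigma_{\alpha_0}\ge\tau^2 \quad\text{if }\Lambda=6.
\end{equation}

As $m\le1$, we have $Mq\ge4$ and $M\ge2$. Using $q\alpha_0=1$, we get
$$\sigma_{\alpha_0}\ge P(\Lambda)+(6+\Lambda)\tau^2,$$
where
$$
	P(\Lambda)=\frac M2(\Lambda-2-2\alpha_0)(\Lambda-3-3\alpha_0)-\alpha_0^2\Lambda-\frac{\Lambda(\Lambda-2)}{16\alpha_0}.
$$
For the two lowest modes,
$$
	P(0)=3M(1+\alpha_0)^2>0, \qquad P(2)=M\alpha_0(1+3\alpha_0)-2\alpha_0^2>0.
$$
For $\Lambda\ge12$,
$$
	P(\Lambda)\ge(\Lambda-4)(\Lambda-6)-\Lambda-\tfrac18\Lambda(\Lambda-2)\ge\tfrac18\Lambda^2.
$$
Finally, since $M=\alpha_0(1+2\alpha_0)/(1-\alpha_0)$,
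\begin{align*}
	P(6)&=3\alpha_0(1+2\alpha_0)(2-\alpha_0)-6\alpha_0^2-\frac{3}{2\alpha_0}\\
	&=\frac{3}{2\alpha_0}\,(2\alpha_0-1)\left(1+2\alpha_0-2\alpha_0^3\right)\ge0.
\end{align*}
This proves \eqref{symbol bound}.
\end{proof}

The factor $2\alpha_0-1$ is the source of the restriction $p\le3$. At $p=3$ we have $P(6)=0$, and the missing control of $Z_0$ comes from the term $\Gamma$.

\begin{proof}[Proof of Theorem \ref{weighted} in case {\rm (a)}]
Integrating the second inequality in \eqref{pw} and using Lemma \ref{l. symbol}, we find
\begin{equation}\label{almost}
	\|Z-Z_0\|^2+\iint\Gamma(Z)\le C\mathcal R,
\end{equation}
where
$$
	\mathcal R=(\alpha-\alpha_0)\|Z\|^2+\|F\|\,(\|Z\|+\|F\|).
$$

A nonzero spherical harmonic $\psi$ of degree two is the restriction of an indefinite quadratic form. Hence there is a point of $\Sp$ at which $\psi=0$ and $\nabla_\omega\psi\neq0$, and $\Gamma(Z[\psi])>0$ near that point. These harmonics form a finite-dimensional space. By homogeneity and compactness, there is a universal $c_1>0$ such that, for all of them,
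$$
	\int_{\Sp}\Gamma(Z[\psi])\ge2c_1\int_{\Sp}|Z[\psi]|^2.
$$
On the other hand, $\Gamma$ is locally Lipschitz and homogeneous of degree two, so Young's inequality gives
$$
	\Gamma(Z_0)\le\Gamma(Z)+c_1|Z_0|^2+C|Z-Z_0|^2.
$$
The last two inequalities and \eqref{almost} imply $\|Z_0\|^2\le C\mathcal R$, and thus $\|Z\|^2\le C\mathcal R$, with $C$ independent of $\alpha$.

We now fix $\alpha\in(\alpha_0,1)$ with $C(\alpha-\alpha_0)\le\frac12$. Since $\|Z\|$ is finite, we obtain $\|Z\|\le C\|F\|$. The first inequality in \eqref{pw} then gives $\|H\|\le C\|F\|$.
\end{proof}

\section{Analysis in Gauss space} \label{sct gauss}

We turn to case (b). Let $0<m\le\frac18$ and set
$$
	\varepsilon=\tfrac78m, \qquad \alpha=1-\varepsilon.
$$
Then $\alpha>1/(1+m)$, because $1+m<\frac87$.

We regard $v\in C_c^\infty(\R^d)$ as a function on $\R^{d+1}$ that does not depend on the last variable, and we replace $K$ by $K\oplus(1-\tr K)$. This leaves $\mathscr{L}_Kv$ unchanged and makes $\tr K=1$. Let $\gamma$ be the standard Gaussian measure on $\R^{d+1}$. For $s\in\R$, define
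$$
	V(s,x)=e^{-(1+\alpha)s}v(e^sx), \qquad H=D^2_xV, \qquad F(s,x)=e^{\varepsilon s}(\mathscr{L}_Kv)(e^sx).
$$
Thus $F=\Delta V+mK:H$, with $K$ evaluated at $e^sx$.

In this section, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the measure $ds\,d\gamma$. For any function $g$ on $\R^d$, a change of variables gives
$$
	\big\|e^{\varepsilon s}g(e^sx)\big\|^2=(2\pi)^{-\frac d2}\int_0^\infty t^{d-2\varepsilon-1}e^{-\frac{t^2}2}\,dt\ \int_{\R^d}|g(y)|^2|y|^{2-d-2\alpha}\,dy.
$$
So \eqref{weighted ineq} is once more equivalent to $\|H\|^2\le C\|F\|^2$. Note that the $L^2(\gamma)$ norm of $H(s,\cdot)$ decays exponentially as $s\to\pm\infty$.

We separate the mean of the Hessian from its fluctuation:
$$
	S(s)=\int H(s,x)\,d\gamma(x), \qquad R=H-S.
$$
Let $\mu(s)\pm\varrho(s)$, with $\varrho\ge0$, be the largest and smallest eigenvalues of $S(s)$. Choose corresponding orthonormal eigenvectors $\xi_\pm(s)$, measurably in $s$. Since $0$ is an eigenvalue of $S$, we have
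\begin{equation}\label{S bound}
	|S|\le2\sqrt d\,\varrho.
\end{equation}
Finally, put
$$
	Y=\tfrac12\left((x\cdot\xi_+)^2-(x\cdot\xi_-)^2\right), \qquad G=-\frac{\Delta V}{m}-\mu.
$$
For each $s$, the function $Y$ is a Hermite polynomial of degree two, and it is the product of two independent standard Gaussian variables. Hence
\begin{equation}\label{moments}
	\int Y\,d\gamma=0, \qquad \int|Y|\,d\gamma=\frac2\pi, \qquad \int Y^2\,d\gamma=1.
\end{equation}

\begin{lemma}\label{l. hermite}
We have
\begin{equation}\label{two facts}
	\langle G,\varrho Y\rangle=\frac78\|\varrho\|^2 \qquad\text{and}\qquad \|R\|^2\le\frac1{13}\left(\|G\|^2-\frac{49}{64}\|\varrho\|^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $N=x\cdot\nabla-\Delta$ be the Ornstein--Uhlenbeck operator, and let $P_k$ be the orthogonal projection onto its eigenspace with eigenvalue $k$. By the definition of $V$,
\begin{equation}\label{flow}
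	\partial_sV=(N-2+\varepsilon)V+\Delta V.
\end{equation}
We differentiate twice in $x$, using $D^2N=(N+2)D^2$, and integrate against $\gamma$. After an integration by parts, this gives
$$
	S'=\varepsilon S+\int\Delta V\,(x\otimes x-I)\,d\gamma.
$$
The function $\varrho$ is locally Lipschitz. For fixed $s_0$, it lies above
$$s\mapsto\tfrac12\big(\xi_+(s_0)\cdot S(s)\xi_+(s_0)-\xi_-(s_0)\cdot S(s)\xi_-(s_0)\big),$$
with equality at $s_0$. Hence, for almost every $s$,
$$
	\varrho'=\varepsilon\varrho+\int Y\Delta V\,d\gamma=\varepsilon\varrho-m\int GY\,d\gamma.
$$
Multiplying by $\varrho$ and integrating over $\R$ yields the identity in \eqref{two facts}.

For the inequality, recall that the matrices $D^2P_kV$ are mutually orthogonal, that $\|D^2P_kV\|^2=k(k-1)\|P_kV\|^2$, and that $R=\sum_{k\ge3}D^2P_kV$. For $k\ge3$, we test \eqref{flow} with $P_kV$. The left-hand side integrates to zero in $s$, so
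$$
	(k-2+\varepsilon)\|P_kV\|\le\|P_k\Delta V\|=m\|P_kG\|.
$$
The quotient $k(k-1)/(k-2+\varepsilon)^2$ decreases with $k$, and $P_k(\varrho Y)=0$ for $k\ge3$. Consequently,
$$
	\|R\|^2\le\frac{6m^2}{(1+\varepsilon)^2}\sum_{k\ge3}\|P_kG\|^2\le\frac{6m^2}{(1+\varepsilon)^2}\left\|G-\tfrac78\varrho Y\right\|^2.
$$
As $m\le\frac18$, we have $m/(1+\varepsilon)\le\frac8{71}$, and $6\left(\frac{8}{71}\right)^2<\frac1{13}$. By \eqref{moments} and the identity already proved, the last squared norm equals $\|G\|^2-\frac{49}{64}\|\varrho\|^2$.
\end{proof}

The operator $\mathscr L_K$ has not been used so far. It enters through a pointwise bound on $G$.

\begin{proof}[Proof of Theorem \ref{weighted} in case {\rm (b)}]
We have $G=(K:S-\mu)+K:R-F/m$. Since $K\ge0$ and $\tr K=1$, both $|K:S-\mu|\le\varrho$ and $|K:R|\le|R|$ hold. Thus\begin{equation}\label{G bound}
	|G|\le\varrho+T, \qquad T:=|R|+\frac{|F|}{m}.
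\end{equation}
Writing $t=\varrho+T$ and maximizing a concave quadratic in $t$, we get
\begin{align*}
	\frac13\,G\varrho Y+\frac1{13}\,G^2-T^2&\le\frac13\,\varrho|Y|t+\frac{t^2}{13}-(t-\varrho)^2\\
	&\le\varrho^2\left[\frac{13}{12}\left(1+\frac{|Y|}6\right)^2-1\right].
\end{align*}
We integrate, using \eqref{two facts} on the left and \eqref{moments} on the right. The result is
$$
	\left(\frac7{24}+\frac{49}{832}\right)\|\varrho\|^2+\|R\|^2-\|T\|^2\le\left[\frac{13}{12}\left(1+\frac{2}{3\pi}+\frac1{36}\right)-1\right]\|\varrho\|^2.
$$
The coefficient on the left exceeds $0.350$, and the one on the right is less than $0.344$. Therefore
\begin{equation}\label{gap}
	0.006\,\|\varrho\|^2\le\|T\|^2-\|R\|^2\le\frac{2}{m}\|R\|\,\|F\|+\frac1{m^2}\|F\|^2.
\end{equation}
Moreover, \eqref{two facts} and \eqref{G bound} give $3\|R\|\le\|G\|\le\|\varrho\|+\|R\|+\|F\|/m$, that is,
$$
	2\|R\|\le\|\varrho\|+\frac{\|F\|}{m}.
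$$
Inserting this in \eqref{gap}, we conclude that $\|\varrho\|+\|R\|\le C\|F\|$. In view of \eqref{S bound}, $\|H\|\le C\|F\|$.
\end{proof}

\section{Analysis at critical and non-degenerate points} \label{sct end}

It remains to pass from Proposition \ref{p-harm} to Theorem \ref{main thm}. This step is due to Ara\'ujo, Teixeira and Urbano \cite{ATU1, ATU2}, and we include a short version of it for completeness. We assume \eqref{range} and again write $\alpha_0=1/(p-1)$.

We use the classical estimate \cite{DiB, Tol}: there is a universal $\beta>0$ such that solutions of \eqref{p-poisson} satisfy
\begin{equation}\label{classical}
	\|u\|_{C^{1,\beta}(B_r)}\le C_{d,p,r}\left(\|f\|_{L^\infty(B_1)}^{\alpha_0}+\|u\|_{L^p(B_1)}\right), \qquad 0<r<1.
\end{equation}
Call a solution \textit{$\delta$-normalized} if $u(0)=0$, $|\nabla u|\le1$ in $B_1$ and $\|f\|_\infty\le\delta$.

\begin{lemma}\label{l. step}
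There are universal constants $\lambda\in(0,\frac14)$ and $\delta\in(0,1)$ such that every $\delta$-normalized solution satisfies
$$
	\sup_{B_\lambda}|\nabla u-\nabla u(0)|\le\tfrac12\lambda^{\alpha_0}.
$$
\end{lemma}

\begin{proof}
With $C$ and $\alpha>\alpha_0$ as in \eqref{hom est}, choose $\lambda$ so that $C\lambda^\alpha\le\frac14\lambda^{\alpha_0}$. If no $\delta$ works, there are $(1/j)$-normalized solutions $u_j$ violating the conclusion. By \eqref{classical}, a subsequence converges in $C^1_{\rm loc}(B_1)$ to a $p$-harmonic function $h$ with $|h|\le1$. Then $\sup_{B_\lambda}|\nabla h-\nabla h(0)|\ge\frac12\lambda^{\alpha_0}$, which contradicts \eqref{hom est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Let $x_0\in B_{1/2}$. By \eqref{classical}, the function $u(x_0+x/4)-u(x_0)$ becomes $\delta$-normalized after division by a universal multiple of $\|f\|_\infty^{\alpha_0}+\|u\|_{L^p(B_1)}$. It is therefore enough to show that every $\delta$-normalized solution satisfies
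\begin{equation}\label{goal}
	|\nabla u(x)-\nabla u(0)|\le C|x|^{\alpha_0}, \qquad x\in B_1.
\end{equation}
Indeed, this controls the H\"older quotient of the original gradient for pairs of points at distance less than $1/4$. The other pairs, and the lower order terms of the norm, are controlled by \eqref{classical}.

The rescalings $u_k(x)=\lambda^{-kp^\prime}u(\lambda^kx)$ solve $-\Delta_pu_k=f(\lambda^kx)$. If $u_k$ is $\delta$-normalized and $|\nabla u_k(0)|\le\frac12\lambda^{\alpha_0}$, then $u_{k+1}$ is $\delta$-normalized, by Lemma \ref{l. step}. Let $k_*$ be the first $k\ge0$ for which $|\nabla u_k(0)|>\frac12\lambda^{\alpha_0}$, with $k_*=\infty$ if there is none. Then $|\nabla u|\le\lambda^{k\alpha_0}$ in $B_{\lambda^k}$ for every integer $0\le k\le k_*$. This proves \eqref{goal} for all $x$ if $k_*=\infty$, and for $|x|\ge\lambda^{k_*}$ otherwise.

Suppose $k_*<\infty$ and let $w=u_{k_*}$. By \eqref{classical}, there is a universal radius $r_0$ such that
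$$|\nabla w-\nabla w(0)|\le\tfrac14\lambda^{\alpha_0} \qquad\text{in } B_{r_0}.$$
In this ball the equation is uniformly elliptic. Difference quotients show that $w\in W^{2,2}_{\rm loc}(B_{r_0})$, and $w$ solves a linear equation in non-divergence form with $C^{0,\beta}$ coefficients and a bounded right-hand side. The $W^{2,t}$ theory, valid for all $t<\infty$ \cite[Chapter 9]{GT}, gives $[\nabla w]_{C^{0,\alpha_0}(B_{r_0/2})}\le C$. As $|\nabla w|\le1$ in $B_1$, the function $w$ satisfies \eqref{goal}. Scaling back, we obtain \eqref{goal} for $u$ in $B_{\lambda^{k_*}}$, and the proof is complete.
\end{proof}

\end{document}
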